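\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CY}{{\mathcal Y}}
\newcommand{\fsl}{\mathfrak{sl}_2}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sigma involutions and the Weyl group]
{A Weyl group construction of the sigma involutions for $K(\mathfrak{sl}_2,k)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{parafermion vertex operator algebra, orbifold, fusion algebra, Weyl group}

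\subjclass[2020]{Primary 17B69; Secondary 17B67}

\begin{abstract}
Let $k \ge 3$, and let $\theta$ be the involution of the parafermion vertex operator
algebra $K(\mathfrak{sl}_2,k)$. Lam and Yamada proved that the irreducible
$K(\mathfrak{sl}_2,k)^{\la \theta \ra}$-submodules of the $\sigma$-type modules span
a subalgebra of the fusion algebra which has an automorphism of order $2$.
We give a short proof which does not use the Jiang--Wang classification of the
irreducible modules and fusion rules of the orbifold.
The signs defining the automorphism are the eigenvalues of a Weyl element of
$SL_2(\C)$, and this element commutes with intertwining operators because it acts
as an exponential of a zero mode.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A grading of the fusion algebra of a vertex operator algebra produces automorphisms
of the larger vertex operator algebras that contain it. Such a grading is usually read
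off from a table of fusion rules. For an orbifold the table can be hard to obtain,
and it is then useful to have a direct reason for the grading.

Let $K = K(\fsl,k)$ be the parafermion vertex operator algebra at a level $k \ge 3$,
and let $K^+$ be the subalgebra fixed by its involution $\theta$.
The irreducible $K$-modules $M^{2j,j}$, $0 \le j \le \lfloor k/2 \rfloor$,
are called the $\sigma$-type modules. Each of them splits into two irreducible
$K^+$-modules $(M^{2j,j})^0$ and $(M^{2j,j})^1$, the first of which contains
the top level. The main theorem of Lam and Yamada \cite[Theorem 3.6]{LY2020} states that
\[
  (M^{2j,j})^{\ep} \mapsto (-1)^{j+\ep} (M^{2j,j})^{\ep}
\]
is an automorphism of order $2$ of the subalgebra which these modules span in
the fusion algebra of $K^+$. They deduce that a vertex operator algebra which is a sum of
$\sigma$-type modules for a subalgebra $W \cong K$ has an involution $\sigma_W$
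\cite[Theorem 3.7]{LY2020}.

In this paper, we prove both statements for every $k \ge 3$
(Theorems \ref{thm:Z2} and \ref{thm:sigma}) by means of the operator
\[
  w = \exp\Big( \frac{\pi\sqrt{-1}}{2}\,(e+f)(0) \Big)
\]
on the integrable $\widehat{\mathfrak{sl}}_2$-module $L(k,2j)$.
It preserves the subspace $M^{2j,j}$, and its eigenvalue on $(M^{2j,j})^{\ep}$
is $(-1)^{j+\ep}$. Every intertwining operator among $\sigma$-type $K$-modules is the
restriction of an affine one, so it commutes with $w$ (Proposition \ref{prop:equiv}).
This alone shows that $\sigma_W$ is an automorphism.
It also exhibits irreducible summands of the expected sign in the fusion product of
two of the $K^+$-modules. There are no other summands, since induction from $K^+$ to $K$
preserves fusion products and doubles lengths. The outcome is one formula for
all of these products (Theorem \ref{thm:fusion}).

The $\sigma$-involutions for $k = 3$ go back to Miyamoto \cite{Miyamoto2001}.
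For general $k$, the only earlier proof that we know is the one in \cite{LY2020}.
It takes the products with $(M^{0,0})^{\ep}$ and $(M^{2,1})^0$ from the work of
Jiang and Wang \cite{JW2017, JW2019} and obtains the others by associativity.
Jiang and Wang determine all the irreducible $K^+$-modules and all their fusion rules,
which is much more than we do. They construct the twisted modules, compute lowest weights and
quantum dimensions, and separate the possible summands by calculations in a
lattice realization. None of these steps is needed below.
Our inputs are the basic properties and fusion rules of $L(k,0)$ and $K$,
together with general theorems on orbifolds and extensions.

Several ingredients have precedents. The action of the Weyl group on parafermion
vertex operator algebras appears in \cite{DW2010}, and the element $e+f$ is used in
\cite{JW2019} to construct twisted modules.
Tanabe \cite{Tanabe2005} bounds the fusion rules of an orbifold from below by
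restricting intertwining operators. Lower bounds obtained by restriction are matched with
upper bounds from quantum dimensions in \cite{ADJR2018, DW2016}.
We use induction \cite{CKM2024, KO2002} for the upper bound instead;
see \cite{Yamauchi2004} for simple current extensions, and the appendix of
\cite{LY2020} for another application. Our contribution is to label the
$K^+$-modules by the eigenvalues of $w$, after which no sign remains to be computed.

The paper is arranged as follows.
Section \ref{sec:prelim} lists the results that we quote.
Section \ref{sec:sigma} contains the proofs of the two theorems.
In Section \ref{sec:lattice}, we use $w$ to identify the $\sigma$-involution of
the lattice vertex operator algebra $V_{\sqrt{2}A_{k-1}}$.

\section{Preliminaries}\label{sec:prelim}

We fix an integer $k \ge 3$. The indices $a$, $b$, $c$, $j$, $l$ range over
$\{0, 1, \ldots, \lfloor k/2 \rfloor\}$.

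\subsection{Intertwining operators}\label{subsec:intertwining}

The following lemma is \cite[Proposition 11.9]{DL1993}.

\begin{lemma}\label{lem:nonzero}
Let $X_1$, $X_2$, $X_3$ be modules for a vertex operator algebra, with $X_1$ and $X_2$
irreducible, and let $I$ be a nonzero intertwining operator of type
$\binom{X_3}{X_1\ X_2}$. Then $I(u,x)v \ne 0$ for all nonzero $u \in X_1$
and $v \in X_2$.
\end{lemma}

\subsection{Vertex operator algebras $L(k,0)$ and $K(\fsl,k)$}\label{subsec:paraf}

Let $h$, $e$, $f$ be the standard basis of $\fsl$, and let $L(k,0)$ be the simple
affine vertex operator algebra of level $k$. We need the following facts;
see \cite{FZ1992} for $L(k,0)$ and \cite{ALY2014, ALY2019, DLWY2010, DLY2009} for
$K(\fsl,k)$.

(1) The irreducible $L(k,0)$-modules are $L(k,i)$, $0 \le i \le k$.
The zero modes make each homogeneous subspace of $L(k,i)$ a finite dimensional
$\fsl$-module, and the eigenvalues of $h(0)$ are congruent to $i$ modulo $2$.
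The top level is the irreducible $\fsl$-module of dimension $i+1$, and its
conformal weight is $i(i+2)/(4(k+2))$.

(2) Set
\[
  M_j = \{ v \in L(k,2j) \mid h(n)v = 0 \text{ for } n \ge 0 \}.
\]
Then $K = M_0$ is the parafermion vertex operator algebra $K(\fsl,k)$.
It is simple, self-dual, rational, $C_2$-cofinite, and of CFT-type, and $M_j$ is the
irreducible $K$-module denoted by $M^{2j,j}$ in \cite{DLY2009, LY2020}.
A direct sum of copies of the modules $M_j$ is said to be of $\sigma$-type.

(3) The conformal vectors of $L(k,0)$ and $K$ differ by $h(-1)^2\1/(4k)$.
Hence their operators $L(-1)$ agree on $M_j$, and so do their operators $L(0)$.
The top level of $M_j$ is therefore the kernel of $h(0)$ in the top level of $L(k,2j)$.
Its conformal weight is $j(j+1)/(k+2)$, so the $M_j$ are pairwise inequivalent.

(4) The automorphism $\theta : h \mapsto -h$, $e \mapsto f$, $f \mapsto e$ of $\fsl$
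induces an automorphism of $L(k,0)$. Its restriction to $K$, also denoted by $\theta$,
has order $2$ and generates $\Aut(K)$.

(5) Let $S(a,b)$ be the set of integers $c$ with
$|a-b| \le c \le \min\{a+b,\, k-a-b\}$. Then
\begin{align}
  L(k,2a) \boxtimes_{L(k,0)} L(k,2b) &= \bigoplus_{c \in S(a,b)} L(k,2c),
  \label{eq:affine}\\
  M_a \boxtimes_K M_b &= \bigoplus_{c \in S(a,b)} M_c
  \label{eq:paraf}
\end{align}
by \cite{FZ1992} and \cite{DW2016}, respectively.

\subsection{Induction from $K(\fsl,k)^{\la \theta \ra}$}\label{subsec:induction}

Write $K = K^+ \oplus K^-$, where $\theta = \pm 1$ on $K^\pm$.
The facts below hold for any involution of a vertex operator algebra with the properties
listed in (2) of Section \ref{subsec:paraf}.

(1) The vertex operator algebra $K^+$ is rational and $C_2$-cofinite
\cite{CM2016, Miyamoto2015}, so its modules form a semisimple braided tensor category
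$\CC$ \cite{Huang2005}. We denote its product by $\boxtimes$, and the number of
irreducible summands of a $K^+$-module $X$ by $\ell(X)$.
Moreover, $K^- \boxtimes K^- \cong K^+$ \cite{McRae2020}.

(2) $K$ is a commutative associative algebra in $\CC$. Let $\Rep K$ be the tensor
category of modules over this algebra. The modules for the vertex operator algebra $K$
form a full subcategory of $\Rep K$, on which the tensor product is the fusion product
$\boxtimes_K$; see \cite[Theorems 3.2 and 3.4]{HKL2015} and
\cite[Theorem 3.65]{CKM2024}.

(3) The induction functor $F : \CC \to \Rep K$, $F(X) = K \boxtimes X$, satisfies
\begin{align}
  \Hom_{\Rep K}(F(X), M) &\cong \Hom_{K^+}(X, M), \label{eq:frobenius}\\
  F(X_1 \boxtimes X_2) &\cong F(X_1) \boxtimes_K F(X_2) \label{eq:monoidal}
\end{align}
for $X$, $X_1$, $X_2$ in $\CC$ and $M$ in $\Rep K$;
see \cite[Theorem 1.6]{KO2002} and \cite[Section 2]{CKM2024}.

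By (1), the functor $K^- \boxtimes -$ is an equivalence of $\CC$.
Since $F(X) \cong X \oplus (K^- \boxtimes X)$ as a $K^+$-module, we have
\begin{equation}\label{eq:double}
  \ell(F(X)) = 2\,\ell(X).
\end{equation}

\section{$\sigma$-involutions}\label{sec:sigma}

We first study the operator $w$. We then compute the fusion products of its
eigenspaces, and finally construct the automorphism $\sigma_W$.

\subsection{Weyl element $w$}\label{subsec:w}

The action of $\fsl$ on $L(k,2j)$ is locally finite, so it integrates to an action of
$SL_2(\C)$. Let $w$ be the operator given by the matrix
\[
  \exp\Big( \frac{\pi\sqrt{-1}}{2}\,(e+f) \Big)
  = \begin{pmatrix} 0 & \sqrt{-1} \\ \sqrt{-1} & 0 \end{pmatrix}.
\]

\begin{lemma}\label{lem:w}
The operator $w$ preserves $M_j$ and satisfies $w^2 = 1$.
It acts as $\theta$ on $K$, and as $(-1)^j$ on the top level of $M_j$.
\end{lemma}

\begin{proof}
Conjugation by the matrix is the automorphism $\theta$ of $\fsl$, so
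$w\, g(n)\, w^{-1} = (\theta g)(n)$ for $g \in \fsl$ and $n \in \Z$.
Hence $w$ preserves $M_j$, and $w = \theta$ on $L(k,0)$ because $w\1 = \1$.
The square of the matrix is $\exp(\pi\sqrt{-1}\,h)$, which acts trivially since
$h(0)$ has even eigenvalues.
Identify the top level of $L(k,2j)$ with the homogeneous polynomials of degree $2j$
in $y$ and $z$. The top level of $M_j$ is spanned by $y^j z^j$, and $w$ sends this
vector to $(\sqrt{-1}\,z)^j (\sqrt{-1}\,y)^j = (-1)^j y^j z^j$.
\end{proof}

The next proposition is the source of the symmetry.

\begin{proposition}\label{prop:equiv}
Every intertwining operator $I$ for $K$ of type $\binom{M_c}{M_a\ M_b}$ satisfies
\[
  w\, I(u,x)v = I(wu,x)\,wv \quad \text{for } u \in M_a,\ v \in M_b.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:paraf}, we may assume that $c \in S(a,b)$, and it suffices to find one
nonzero $I$ with this property. By \eqref{eq:affine}, there is a nonzero intertwining
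operator $\CY$ for $L(k,0)$ of type $\binom{L(k,2c)}{L(k,2a)\ L(k,2b)}$. We have
\[
  [g(n), \CY(u,x)] = \sum_{m \ge 0} \binom{n}{m} x^{n-m}\, \CY(g(m)u,x)
  \quad \text{for } g \in \fsl.
\]
The case $n = 0$ says that each coefficient of $\CY$ is a homomorphism of
$\fsl$-modules $L(k,2a) \otimes L(k,2b) \to L(k,2c)$. It therefore commutes with
$SL_2(\C)$, and in particular with $w$.

The case $g = h$ shows that $\CY(u,x)$ commutes with every $h(n)$ if $u \in M_a$.
Thus $\CY(u,x)v$ has its coefficients in $M_c$ for $u \in M_a$ and $v \in M_b$.
This restriction of $\CY$ satisfies the Jacobi identity for $K$, and it has the
$L(-1)$-derivative property by (3) of Section \ref{subsec:paraf}.
It is nonzero by Lemma \ref{lem:nonzero}.
\end{proof}

\subsection{Eigenspaces of $w$ as $K(\fsl,k)^{\la \theta \ra}$-modules}
\label{subsec:fusion}

For $s = \pm 1$, set
\[
  M_j^s = \{ v \in M_j \mid wv = sv \}.
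\]
Proposition \ref{prop:equiv} with $a = 0$ shows that the modes of $K^+$ preserve
$M_j^s$, while the modes of $K^-$ map $M_j^s$ into $M_j^{-s}$.

\begin{lemma}\label{lem:eigen}
The $K^+$-modules $M_j^s$ are irreducible and pairwise inequivalent, and
$F(M_j^s) \cong M_j$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:nonzero}, applied to the action of $K$ on $M_j$, shows that the modes of
$K^-$ annihilate no nonzero vector. Hence both eigenspaces of $w$ in $M_j$ are nonzero.
Let $X$ be an irreducible submodule of $M_j^s$.
By \eqref{eq:frobenius} there is a nonzero morphism $F(X) \to M_j$, and it is
surjective because $M_j$ is an irreducible $K$-module.
Since $\ell(F(X)) = 2 \le \ell(M_j)$, it is an isomorphism.
Thus $\ell(M_j) = 2$ and $X = M_j^s$. Finally,
\[
  \dim \Hom_{K^+}(M_j^s, M_l) = \dim \Hom_K(M_j, M_l) = \delta_{j,l}
\]
by \eqref{eq:frobenius}, which gives the inequivalence.
\end{proof}

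We can now determine the fusion products by counting summands.

\begin{theorem}\label{thm:fusion}
For all $a$, $b$ and all $s, t \in \{ \pm 1 \}$,
\[
  M_a^s \boxtimes M_b^t \cong \bigoplus_{c \in S(a,b)} M_c^{st}.
\]
\end{theorem}

\begin{proof}
Let $c \in S(a,b)$, and take a nonzero intertwining operator for $K$ of type
$\binom{M_c}{M_a\ M_b}$. Its restriction to $M_a^s \otimes M_b^t$ is nonzero by
Lemma \ref{lem:nonzero}, and has coefficients in $M_c^{st}$ by
Proposition \ref{prop:equiv}. Hence $M_a^s \boxtimes M_b^t$ contains the $|S(a,b)|$
inequivalent irreducible modules $M_c^{st}$.
On the other hand, \eqref{eq:monoidal}, Lemma \ref{lem:eigen}, and \eqref{eq:paraf} give
\[
  F(M_a^s \boxtimes M_b^t) \cong M_a \boxtimes_K M_b \cong \bigoplus_{c \in S(a,b)} M_c.
\]
The right-hand side has length $2|S(a,b)|$ over $K^+$.
So $\ell(M_a^s \boxtimes M_b^t) = |S(a,b)|$ by \eqref{eq:double}, and there is no
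other summand.
\end{proof}

By Lemma \ref{lem:eigen}, the only irreducible $K^+$-submodules of $M^{2j,j} = M_j$
are the two eigenspaces of $w$. As in \cite{LY2020}, let $(M^{2j,j})^0$ be the one
containing the top level, and let $(M^{2j,j})^1$ be the other. Lemma \ref{lem:w} gives
\begin{equation}\label{eq:labels}
  (M^{2j,j})^{\ep} = M_j^s \quad \text{with} \quad s = (-1)^{j+\ep}.
\end{equation}
This yields the main theorem of \cite{LY2020}.

\begin{theorem}\label{thm:Z2}
Let $k \ge 3$. The modules $(M^{2j,j})^{\ep}$, $0 \le j \le \lfloor k/2 \rfloor$,
$\ep \in \{0,1\}$, span a subalgebra of the fusion algebra of
$K(\fsl,k)^{\la \theta \ra}$, and
\[
  (M^{2j,j})^{\ep} \mapsto (-1)^{j+\ep} (M^{2j,j})^{\ep}
\]
defines an automorphism of order $2$ of this subalgebra.
\end{theorem}

\begin{proof}
The modules $M_j^s$ are linearly independent in the fusion algebra by
Lemma \ref{lem:eigen}, and they include the identity element $K^+$.
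By Theorem \ref{thm:fusion}, their span is closed under the product and is graded by
the sign $s$. By \eqref{eq:labels}, the map is $M_j^s \mapsto s M_j^s$,
so it is an automorphism whose square is the identity. It sends $K^-$ to $-K^-$,
so its order is $2$.
\end{proof}

\begin{remark}\label{rmk:formula}
In the notation of \cite{LY2020}, Theorem \ref{thm:fusion} reads
\[
  (M^{2a,a})^{\ep_1} \boxtimes (M^{2b,b})^{\ep_2}
  = \sum_{c \in S(a,b)} (M^{2c,c})^{\ep_1+\ep_2+a+b+c},
\]
with the outer superscripts taken modulo $2$. The cases $a = 0$ and $a = 1$ contain the
formulas of Jiang and Wang quoted in \cite[Theorem 3.4]{LY2020}.
\end{remark}

\subsection{Automorphism $\sigma_W$}\label{subsec:sigmaW}

Let $(V,Y,\1,\omega)$ be a vertex operator algebra with a vertex operator subalgebra
$W \cong K$. As usual, $W$ has its own conformal vector $\omega^W$, and it is
understood that $\omega - \omega^W$ lies in the commutant of $W$
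(compare \cite[Theorem 5.1]{FZ1992}). We write $L^W(n)$ for the Virasoro operators of
$\omega^W$.

\begin{theorem}\label{thm:sigma}
Suppose that $V$ is a $W$-module of $\sigma$-type. Let $\sigma_W$ be the linear map
which acts as $(-1)^{j+\ep}$ on every $W^{\la \theta \ra}$-submodule of $V$ isomorphic to
$(M^{2j,j})^{\ep}$. Then $\sigma_W$ is an automorphism of $V$ of order $2$.
\end{theorem}

\begin{proof}
The map is well defined by Lemma \ref{lem:eigen}. By \eqref{eq:labels}, it acts as $w$
on every $W$-submodule isomorphic to some $M_j$.
The operator $T = L(0) - L^W(0)$ commutes with the action of $W$, and it is a
difference of commuting diagonalizable operators.
So we may write $V$ as a direct sum of irreducible $W$-modules on each of which $T$ is
a scalar. Let $X_1$, $X_2$, $X_3$ be any of these summands, with scalars
$t_1$, $t_2$, $t_3$, and let $p : V \to X_3$ be the projection. Set
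\[
  I(u,x)v = x^{t_1+t_2-t_3}\, p\, Y(u,x)v \quad \text{for } u \in X_1,\ v \in X_2.
\]
Then $I$ satisfies the Jacobi identity for $W$. This identity and the commutator formula
for $L(0)$ on $V$ give, respectively,
\[
  x\, I(L^W(-1)u,x) = [L^W(0), I(u,x)] - I(L^W(0)u,x) = x \frac{d}{dx} I(u,x).
\]
Thus $I$ is an intertwining operator for $W$, and Proposition \ref{prop:equiv} applies
to it. As the three summands are arbitrary, we obtain
$\sigma_W Y(u,x)v = Y(\sigma_W u,x)\sigma_W v$ for all $u, v \in V$.

On $W$ we have $\sigma_W = \theta$, so $\sigma_W$ has order $2$ and fixes $\1$ and
$\omega^W$. The vector $\omega - \omega^W$ is annihilated by $L^W(0)$.
By (3) of Section \ref{subsec:paraf}, it lies in the sum of the top levels of the
summands isomorphic to $M_0$, so it is fixed as well. Hence $\sigma_W \omega = \omega$.
\end{proof}

\section{$\sigma$-involution of $V_{\sqrt{2}A_{k-1}}$}\label{sec:lattice}

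The operator $w$ also explains the basic example of \cite{LY2020}.
Let $\Gamma = \Z\alpha_1 + \cdots + \Z\alpha_k$ with
$\la \alpha_p, \alpha_q \ra = 2\delta_{p,q}$, and let
$\gamma = \alpha_1 + \cdots + \alpha_k$. The orthogonal complement $N$ of $\gamma$ in
$\Gamma$ is isometric to $\sqrt{2}A_{k-1}$.
The lattice vertex operator algebra $V_\Gamma = M(1) \otimes \C[\Gamma]$ is the tensor
product of the $k$ factors $V_{\Z\alpha_p} \cong L(1,0)$. The vectors
\[
  h = \gamma(-1)\1, \qquad e = \sum_{p=1}^k e^{\alpha_p}, \qquad
  f = \sum_{p=1}^k e^{-\alpha_p}
\]
generate a copy of $L(k,0)$, and
$V_N = \{ v \in V_\Gamma \mid h(n)v = 0 \text{ for } n \ge 0 \}$ contains $K$
\cite[Section 4]{DLY2009}.

Now $V_\Gamma$ is a direct sum of modules $L(k,i)$, and every $i$ that occurs is even
because $h(0)$ has even eigenvalues. Hence $V_N$ is a direct sum of modules $M_j$, and
$\sigma_K$ is the restriction of $w$ to $V_N$.
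The operator $w$ acts on $V_\Gamma$ factor by factor. By the computation in the proof
of Lemma \ref{lem:w}, it acts on $V_{\Z\alpha_p}$ as the automorphism interchanging
$e^{\alpha_p}$ and $e^{-\alpha_p}$. We have thus recovered
Lemma 4.1 and Theorem 4.3 of \cite{LY2020}.

\begin{theorem}\label{thm:lattice}
The $K$-module $V_N$ is of $\sigma$-type, and $\sigma_K$ is the lift of the
$-1$-isometry of $N$ which sends $e^\alpha$ to $e^{-\alpha}$ for $\alpha \in N$.
\end{theorem}

\end{document}
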